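\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\usepackage[all]{xy}

\title[Torsion sheaves and Hecke correspondences]
{Torsion sheaves on K3 surfaces, Hecke correspondences, and $\mathbb P$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\providecommand \C {} \renewcommand \C {\mathcal C}
\newcommand \CC {\mathbb C}
\newcommand \F {\mathcal F}
\renewcommand \H {\mathcal H}
\renewcommand \L {\mathcal L}
\newcommand \M {\mathcal M}
\newcommand \MM {\mathfrak M}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \T {\mathcal T}
\newcommand \Z {\mathbb Z}
\newcommand \ZZ {\mathfrak Z}

\DeclareMathOperator \Br {Br}
\DeclareMathOperator \id {id}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \RGamma {R\Gamma}
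\DeclareMathOperator \mult {mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Addington, Donovan, and Meachan that for a K3 surface of Picard rank 1, the universal sheaf on any relative compactified Jacobian of the primitive linear system induces a $\P$-functor. In place of Arinkin's equivalence and Mukai flops we use a single exact triangle, obtained by modifying a sheaf at one point, together with Serre vanishing.
\end{abstract}

\maketitle

\section*{Introduction}

One of the few general ways to produce autoequivalences of the derived category of a hyperk\"ahler variety is to twist around a $\P$-functor. Addington \cite{nick} introduced these functors, showed that the universal ideal sheaf on the Hilbert scheme of points of a K3 surface induces one, and conjectured the same for other moduli spaces of sheaves. The purpose of this paper is to give an elementary proof of the following case, which is the main theorem of Addington, Donovan, and Meachan \cite[Thm.~A]{adm}:

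{\renewcommand{\thethm}{A}
\begin{thm} \label{main_thm}
Let $S$ be a complex K3 surface whose Picard group is generated by an ample line bundle of degree $2g-2$. For any $d \in \Z$, consider the moduli space $\M$ of stable sheaves on $S$ with Mukai vector $(0,1,d+1-g)$, its obstruction class $\alpha \in \Br(\M)$, and a $(1 \boxtimes \alpha)$-twisted universal sheaf $\F$ on $S \times \M$. The Fourier--Mukai functor $F\colon D^b(S) \to D^b(\M,\alpha)$ with kernel $\F$ is a $\P^{g-1}$-functor. In particular its $\P$-twist is an autoequivalence of $D^b(\M,\alpha)$.
\end{thm}}

The proof in \cite{adm}, which is the only one we know of, starts from Arinkin's derived equivalence for compactified Jacobians \cite{arinkin}, and so depends on Haiman's theorem on the isospectral Hilbert scheme \cite{haiman}. It extends that equivalence to all degrees using twisted sheaves, compares the resulting kernel with $\F$, and then applies a twisted version of a theorem on Mukai flops \cite{flop_flop}. The twisted equivalences have since been generalized by Hartlieb and Shah \cite{hs}, again starting from Arinkin's sheaf.

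Here we use none of these results, and the Brauer class plays no role. About singular curves we need only to know that their compactified Jacobians are irreducible of dimension $g$. Fourier theory enters only through Mumford's classical computation of the cohomology of the Poincar\'e bundle, for the Jacobian of one smooth curve.

\subsection*{Outline of the argument}
Let $B = |\O_S(1)| \cong \P^g$, and let $\pi\colon \M_e \to B$ be the moduli space with Mukai vector $(0,1,e)$ and its support map. We treat all $e$ at once. If $R$ is the right adjoint of $F$, then the kernel of $RF$ is a pushforward from $S \times \M_e \times S$ to $S \times S$. We stop halfway, and study
\[ K_e = \pi_*(\F_x \otimes \F_y^\vee)[2] \in D^b(S \times B \times S), \]
where $x$ and $y$ refer to the two copies of $S$.

Replacing a line bundle $E$ on a smooth curve $C \in B$ by $E(-x)$ leaves its fiber at $y \ne x$ alone, and tensors its fiber at $x$ with $T_x^* C$. By adjunction this cotangent line is the fiber of $\O_{S \times B}(1,1)$ at $(x,C)$. Thus one expects that $K_e \cong K_{e-1}(-1,-1,0)$ away from the diagonal. In \S\ref{hecke} we prove this, with singular curves and the diagonal included, in the form of an exact triangle
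\begin{equation} \label{intro_triangle}
\delta_* \rho^* \pi_* \O_{\M_e} \longrightarrow K_e \xrightarrow{\ t\ } K_{e-1}(-1,-1,0).
\end{equation}
Here $\rho\colon \C \to B$ is the universal curve and $\delta(x,C) = (x,C,x)$. In \S\ref{monad} we observe that
\begin{itemize}
\item by symmetry there is also a map $K_{e-1} \to K_e(0,-1,-1)$;
\item the composition $K_e \to K_e(-1,-2,-1)$ is nilpotent, by Serre vanishing; and
\item $t$ is zero on cohomology sheaves at the generic point of $\delta(\C)$, by Mumford's computation.
\end{itemize}
These facts force $t$ to be zero on cohomology sheaves everywhere. The long exact sequence of \eqref{intro_triangle} then breaks up into the exterior powers of the conormal sequence of $\C \subset S \times B$, and we can read off $RF$ along with its monad structure. We use the formula $R^i \pi_* \O_{\M_e} \cong \Omega^i_B$, which is a special case of a theorem of Matsushita \cite{matsushita}. To keep the whole argument elementary we prove it directly in \S\ref{direct_images}.

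\subsection*{Sources of the ideas}
The two descriptions of the Hecke correspondence as a projectivization are well known: see Ellingsrud and Str{\o}mme \cite{es} for Hilbert schemes, Negu\c{t} \cite{negut} for sheaves of positive rank, and Mellit, Minets, Schiffmann, and Vasserot \cite[\S2]{mmsv} for a derived version that includes torsion sheaves. Addington's proof for Hilbert schemes \cite{nick} is based on this correspondence, and is the closest precedent for ours. Using a bound on the length of a complex to pass from smooth to singular curves is an idea of Arinkin \cite{arinkin_lb}. The map $\O_\Delta \otimes \RGamma(\O_\M) \to RF$ in our last step was studied by Markman and Mehrotra \cite{mm}, and the sheaves $\Omega^i_{\C/S}$ that we find appear in \cite{flop_flop,adm} as exterior powers of a normal bundle. What seems to be new is the triangle \eqref{intro_triangle} and the nilpotence argument.

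\subsection*{Conventions}
Pullbacks, pushforwards, tensor products, and duals are derived. We identify Fourier--Mukai functors with their kernels, and we use the same letter for a map and for its product with an identity map. Projectivizations parametrize quotients. We fix a trivialization of $\omega_S$.

\section{Review of \texorpdfstring{$\P$}{P}-functors and torsion sheaves}

\subsection{\texorpdfstring{$\P$}{P}-functors} \label{P-review}
Let $F$ be a Fourier--Mukai functor between derived categories of possibly twisted sheaves on smooth projective varieties, with left and right adjoints $L$ and $R$. Following \cite[Def.~3.1]{nick}, we call $F$ a \emph{$\P^n$-functor} if its source has an autoequivalence $H$ such that:
\begin{enumerate}
\item[(a)] there is an isomorphism $(\phi_0, \dotsc, \phi_n)\colon \id \oplus H \oplus \dotsb \oplus H^n \to RF$;
\item[(b)] for $0 \le i < n$, the product
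\[ H H^i \xrightarrow{\phi_1 \phi_i} RFRF \xrightarrow{R \epsilon F} RF, \]
where $\epsilon$ is the counit, has component $1$ in $H^{i+1}$ and component $0$ in $H^j$ for $j > i+1$;
\item[(c)] $R \cong H^n L$.
\end{enumerate}
Every $\P^n$-functor determines an autoequivalence of its target, its \emph{$\P$-twist} \cite[\S3]{nick}. We will verify (a)--(c) with $n = g-1$ and $H = [-2]$.

\subsection{Moduli spaces of torsion sheaves} \label{M-review}
Let $S$ be as in Theorem \ref{main_thm}, so $g \ge 2$. The linear system $B = |\O_S(1)| \cong \P^g$ has no base points and its general member is smooth \cite[Ch.~2]{huybrechts}. All its members are integral, because $\O_S(1)$ generates $\Pic(S)$. The universal curve $\C \subset S \times B$ is a divisor of type $(1,1)$, the projection $\varpi\colon \C \to S$ is a $\P^{g-1}$-bundle, and the projection $\rho\colon \C \to B$ is flat.

A pure sheaf with Mukai vector $(0,1,e)$ is the same as a rank-1 torsion-free sheaf of Euler characteristic $e$ on a curve in $B$, and it is automatically stable. The moduli space $\M_e$ of such sheaves is smooth and projective of dimension $2g$, and has a symplectic form $\sigma$ given by the Yoneda product \cite{mukai}. The fibers of the support map $\pi\colon \M_e \to B$ are irreducible of dimension $g$ \cite[Thm.~9]{aik}, so $\pi$ is flat and $\M_e$ is connected.

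\begin{prop}[Matsushita \cite{matsushita}] \label{matsushita_prop}
We have $R^i \pi_* \O_{\M_e} \cong \Omega^i_B$ for all $i$ and $e$.
\end{prop}

\noindent A proof is given in \S\ref{direct_images}.

The moduli stack $\MM_e$ is a $\mathbb G_m$-gerbe over $\M_e$. A choice of twisted universal sheaf identifies twisted sheaves on $\M_e$ with sheaves of weight 1 on $\MM_e$, and the chosen sheaf becomes the tautological sheaf on $S \times \MM_e$. We call the latter $\F_e$, or just $\F$. Complexes of weight 0, and maps between them, descend to $\M_e$.

A pure 1-dimensional sheaf on $S$ has projective dimension 1, so there is a resolution
\begin{equation} \label{resolution}
0 \to V_1 \to V_0 \to \F \to 0
\end{equation}
by vector bundles of the same rank $m$. By the definition of $\pi$, the determinant of $V_1 \to V_0$ cuts out the preimage $D \subset S \times \MM_e$ of $\C$. The transposed map has the same determinant and resolves $\F^\vee[1]$. Hence $E \mapsto E^\vee[1]$ defines an isomorphism over $B$,
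\begin{equation} \label{duality}
\MM_e \cong \MM_{-e}, \qquad \text{under which} \qquad \F_{-e} \cong \F_e^\vee[1].
\end{equation}

\section{Hecke correspondences} \label{hecke}

Let $p\colon \ZZ_e \to S \times \MM_e$ be the projectivization of $\F_e$, and let $\L$ be its tautological line bundle. A map from a scheme $T$ to $\ZZ_e$ amounts to a map $x\colon T \to S$ and an exact sequence
\begin{equation} \label{hecke_seq}
0 \to E' \to E \to \gamma_* \L \to 0
\end{equation}
on $T \times S$, where $E \in \MM_e(T)$, $\gamma\colon T \to T \times S$ is the graph of $x$, and $\L$ is a line bundle on $T$. The kernel $E'$ is a flat family of pure sheaves, so it lies in $\MM_{e-1}(T)$. It agrees with $E$ away from the graph, which has codimension 2 in each fiber, so the two have the same support divisor. Sending \eqref{hecke_seq} to $(x,E')$ therefore gives a commutative diagram
\[ \xymatrix@R=1.2em{
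& \ZZ_e \ar[ld]_p \ar[rd]^q \\
S \times \MM_e \ar[rd]_\pi & & S \times \MM_{e-1} \ar[ld]^\pi \\
& {\phantom.}S \times B.
} \]

Because $\omega_S$ is trivial we have $(\gamma_* \L)^\vee = \gamma_* \L^{-1}[-2]$, so the dual of \eqref{hecke_seq} is an exact sequence of the same kind:
\begin{equation} \label{dual_seq}
0 \to E^\vee[1] \to E'^\vee[1] \to \gamma_* \L^{-1} \to 0.
\end{equation}
Dualizing again returns \eqref{hecke_seq}. Thus \eqref{duality} lifts to an isomorphism $\ZZ_e \cong \ZZ_{1-e}$ which exchanges $p$ with $q$ and $\L$ with $\L^{-1}$.

\begin{prop} \label{push_prop}
With this notation we have
\begin{align*}
p_* \O &\cong \O_D, & p_* \L &\cong \F_e, \\
q_* \O &\cong \O_D, & q_* \L &\cong \F_{e-1}(-D).
\end{align*}
\end{prop}

\begin{proof}
By \eqref{resolution}, the stack $\ZZ_e$ is the zero locus of a section of $V_1^\vee(1)$ on the $\P^{m-1}$-bundle $\P V_0$. First we check that it has the expected codimension $m$.

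Let $E$ be supported on $C$. The matrix $V_1 \to V_0$ has corank $\dim(E/\mathfrak m_x E)$ at $(x,E)$, and its determinant defines $C$. So this corank is at most $\mult_x C$, and the fiber of $p$ over $(x,E)$ has dimension at most $\mult_x C - 1$. Since $\pi$ is flat, it is enough to show that
\[ \{ (x,C) : \mult_x C = k \} \subset S \times B \]
has codimension at least $k$. For $k \le 2$ this holds because $\C$ is an irreducible divisor and the general curve is smooth. For $k \ge 3$, take $(x,C)$ in this locus, and let $\tilde C$ be the proper transform of $C$ in the blow-up of $S$ at $x$. It is an integral curve of arithmetic genus $g - \binom k2$. The canonical divisor of the blow-up is the exceptional curve, so by adjunction $\O_{\tilde C}(\tilde C)$ is a subsheaf of $\omega_{\tilde C}$. Hence the curves of multiplicity $k$ at $x$ form a family of dimension at most
\[ \dim |\tilde C| \le h^0(\O_{\tilde C}(\tilde C)) \le g - \tbinom k2 \le g-k, \]
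as required.

Thus $\O_{\ZZ_e}$ is resolved by the Koszul complex, with terms $\Lambda^j V_1 \otimes \O(-j)$ for $0 \le j \le m$. If we twist by $\O(1)$ and push down, only the terms $j = 0, 1$ survive, and they give $V_1 \to V_0$. So $p_* \L \cong \F_e$. If we push down without twisting, only the terms $j = 0, m$ survive, and they present $p_* \O$ as the cone of a map $c\colon \O(-D) \to \O$. Since $p$ factors through $D$, the equation of $D$ is a multiple of $c$. Both are sections of $\O(D)$, so they agree up to a non-zero scalar, and $p_* \O \cong \O_D$.

By adjunction, the relative dualizing complex of $p$ is the pullback of
\[ \det V_0 \otimes \det V_1^\vee[-1] = \O(D)[-1]. \]
Grothendieck duality now gives
\[ p_* \L^{-1} \cong (p_* \L)^\vee(-D)[1] \cong \F_e^\vee[1](-D). \]
The formulas for $q$ follow from those for $p_* \O$ and $p_* \L^{-1}$ by the isomorphism $\ZZ_e \cong \ZZ_{1-e}$.
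\end{proof}

Let $X = S \times B \times S$, with points $(x,C,y)$, and let $\delta\colon \C \to X$ be the embedding $(x,C) \mapsto (x,C,x)$. On $S \times \MM_e \times S$, let $\F_x$ and $\F_y$ be the pullbacks of $\F_e$ that use the first and the last copy of $S$. Then $\F_x \otimes \F_y^\vee$ has weight 0, so it is an untwisted complex on $S \times \M_e \times S$, and we set
\[ K_e = \pi_*(\F_x \otimes \F_y^\vee)[2] \in D^b(X). \]
The kernel of $R$ is $\F^\vee[2]$, so the kernel of $RF$ is the pushforward of $K_e$ to $S \times S$. We write $\Delta$ for the diagonal embedding of $S$.

\begin{prop} \label{triangle_prop}
For every $e$ there is an exact triangle
\begin{equation} \label{triangle}
\delta_* \rho^* \pi_* \O_{\M_e} \xrightarrow{\ u_e\ } K_e \xrightarrow{\ t_e\ } K_{e-1}(-1,-1,0),
\end{equation}
in which $u_e$ is the pushforward of a map $\Delta_* \O_D \to \F_x \otimes \F_y^\vee[2]$ on $S \times \M_e \times S$.
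\end{prop}

\begin{proof}
Take the universal sequence \eqref{dual_seq} on $\ZZ_e \times S$, tensor it with $\L$, and rotate, to get an exact triangle
\[ \gamma_* \O_{\ZZ_e} \longrightarrow \L \otimes p^* \F_y^\vee[2] \longrightarrow \L \otimes q^* \F_y^\vee[2]. \]
By Proposition \ref{push_prop} and the projection formula, $p_*$ takes the first map to a map $\Delta_* \O_D \to \F_x \otimes \F_y^\vee[2]$ on $S \times \MM_e \times S$. Likewise $q_*$ takes the third term to $\F_x(-D) \otimes \F_y^\vee[2]$ on $S \times \MM_{e-1} \times S$. Now push the triangle down to $X$ along $\pi p = \pi q$, and recall that $\O_D$ and $\O(-D)$ are the pullbacks of $\O_\C$ and $\O_{S \times B}(-1,-1)$.
\end{proof}

\section{Computation of the monad} \label{monad}

Let $\tau$ be the involution of $X$ that exchanges $x$ and $y$. From \eqref{duality} we get $\tau^* K_{-e} \cong K_e$, so $\tau^* t_{-e}$ is a map
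\[ s_e\colon K_e \to K_{e+1}(0,-1,-1). \]
We keep the names $s_e$ and $t_e$ for the twists of these maps by line bundles.

\begin{lem} \label{nilpotent_lem}
The map $(s_{e-1} t_e)^k\colon K_e \to K_e(-k,-2k,-k)$ is zero for $k \gg 0$.
\end{lem}

\begin{proof}
By \eqref{resolution}, $\F_x \otimes \F_y^\vee[2]$ is a complex of vector bundles in degrees $-3$ through $-1$. Since $\pi$ is flat of relative dimension $g$, the object $K_e$ is represented by a complex of vector bundles in degrees $-3$ through $g-1$. So $K_e^\vee \otimes K_e$ is a bounded complex of vector bundles in degrees $\ge -g-2$. Twist it by $\O(-k,-2k,-k)$ with $k \gg 0$. By Serre duality and Serre vanishing, each term then has cohomology only in degree $\dim X = g+4$, so the hypercohomology lies in degrees $\ge 2$. Hence $\Hom(K_e, K_e(-k,-2k,-k)) = 0$.
\end{proof}

Since $\rho$ is flat, Proposition \ref{matsushita_prop} shows that the first term of \eqref{triangle} has cohomology sheaves $\delta_* \rho^* \Omega^i_B$.

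\begin{lem} \label{generic_lem}
The maps $\H^i(t_e)$ vanish at the generic point $\xi$ of $\delta(\C)$.
\end{lem}

\begin{proof}
We may check this after base change to the algebraic closure of the function field of $B$. Then $\C$ becomes a smooth curve $C$, the moduli space becomes its Jacobian $J$, and $\F$ becomes a universal line bundle $\mathcal P$ on $C \times J$. Up to a shift and a line bundle, $K_e$ is the pushforward of $\mathcal P_x \otimes \mathcal P_y^{-1}$ from $C \times J \times C$ to $C \times C \subset S \times S$.

This family of line bundles on $J$ is classified by the map
\[ a\colon C \times C \to \Pic^0(J), \qquad a(x,y) = \iota(x) - \iota(y), \]
where $\iota$ is an Abel--Jacobi embedding of $C$ into $J \cong \Pic^0(J)$. The scheme $a^{-1}(0)$ is therefore the reduced diagonal. The Poincar\'e bundle on $J \times \Pic^0(J)$ pushes down to $\O_0[-g]$ on $\Pic^0(J)$ \cite[\S13]{mumford}, so by base change $K_e$ is $a^* \O_0$, up to a shift and a line bundle. Over the discrete valuation ring of the diagonal in $C \times C$, this is the Koszul complex on $g$ elements that generate the maximal ideal $(f)$. After a change of basis these are $f, 0, \dotsc, 0$, so the cohomology has total length $2^{g-1}$.

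Thus at $\xi$ the cohomologies of the three terms of \eqref{triangle} have total lengths $2^g$, $2^{g-1}$, and $2^{g-1}$. If $\ell$ is the total length of the images of the $\H^i(t_e)$, then the long exact sequence gives $2^g = 2^{g-1} + 2^{g-1} - 2\ell$. So $\ell = 0$.
\end{proof}

Taking exterior powers of the conormal sequence of $\C \subset S \times B$ relative to $S$, we get exact sequences
\begin{equation} \label{conormal}
0 \to \Omega^{i-1}_{\C/S}(-\C) \to \rho^* \Omega^i_B \to \Omega^i_{\C/S} \to 0
\end{equation}
for all $i \in \Z$, where $\Omega^i = 0$ for $i < 0$.

\begin{prop} \label{cohomology_prop}
For all $i$ and $e$ we have $\H^i(t_e) = 0$ and
\[ \H^i(K_e) \cong \delta_* \Omega^i_{\C/S}, \]
and this isomorphism identifies $\H^i(u_e)$ with the surjection in \eqref{conormal}.
\end{prop}

\begin{proof}
We use induction on $i$, for all $e$ at once. For $i < -3$ all the sheaves involved are zero. If the statement holds for $i-1$, then \eqref{triangle} gives an exact sequence
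\[ 0 \to \delta_* \Omega^{i-1}_{\C/S}(-\C) \xrightarrow{\partial} \delta_* \rho^* \Omega^i_B \to \H^i(K_e) \xrightarrow{t_e} \H^i(K_{e-1})(-1,-1,0). \]
On $\P^{g-1}$ we have $\Hom(\Omega^{i-1}(-1), \Omega^i) = 0$, since the bundles $\Omega^j(j)$ form an exceptional collection \cite{beilinson}. So the composition of $\partial$ with the surjection in \eqref{conormal} vanishes on every fiber of $\varpi$, hence vanishes. Thus $\partial$ factors through an injective endomorphism of $\Omega^{i-1}_{\C/S}(-\C)$, which must be an isomorphism because $\C$ is projective. We conclude that $u_e$ induces an isomorphism
\[ \delta_* \Omega^i_{\C/S} \cong \ker \H^i(t_e). \]
It remains to show that $\H^i(t_e) = 0$.

Let $\T_e \subset \H^i(K_e)$ be the largest coherent subsheaf whose stalk at $\xi$ is zero. We have just seen that for every $e$ the kernel of $\H^i(t_e)$ is a vector bundle on the integral variety $\delta(\C)$. Applying $\tau$, so is the kernel of $\H^i(s_e)$. Both kernels therefore meet $\T_e$ trivially, so $t_e$ and $s_e$ map $\T_e$ injectively into twists of $\T_{e-1}$ and $\T_{e+1}$. Thus every power of $s_{e-1} t_e$ is injective on $\T_e$, and Lemma \ref{nilpotent_lem} gives $\T_e = 0$ for all $e$. But by Lemma \ref{generic_lem} the image of $\H^i(t_e)$ lies in $\T_{e-1}(-1,-1,0)$.
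\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $e = d+1-g$, so $\M = \M_e$. Since $\omega_S$ and $\omega_\M$ are trivial, the kernels of $R$ and $L$ are $\F^\vee[2]$ and $\F^\vee[2g]$. This gives condition (c) of \S\ref{P-review}.

Compose the map from Proposition \ref{triangle_prop} with the restriction $\O_{S \times \M} \to \O_D$ to get
\[ w\colon \Delta_* \O_{S \times \M} \to \F_x \otimes \F_y^\vee[2]. \]
Its pushforward to $S \times S$ is a map
\[ \phi\colon \O_\Delta \otimes \RGamma(\O_\M) \to RF. \]
We compute $\phi$ by pushing down first to $X$. By Proposition \ref{cohomology_prop}, the induced map of Leray spectral sequences is given on the $E_2$ page by restriction of forms,
\[ \O_\Delta \otimes H^j(B, \Omega^i_B) \longrightarrow \Delta_* R^j \varpi_* \Omega^i_{\C/S}. \]
On each fiber this is the map $H^j(\P^g, \Omega^i) \to H^j(\P^{g-1}, \Omega^i)$. Both sides vanish unless $i = j$, the map is an isomorphism for $i = j < g$, and the target vanishes for $i = j = g$. So $\H^k(\phi)$ is an isomorphism for $k \ne 2g$, and $\H^{2g}(RF) = 0$.

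We also see that $H^k(\O_\M)$ is 1-dimensional for $k = 0, 2, \dotsc, 2g$ and zero otherwise. The class $h = \bar\sigma \in H^2(\O_\M)$ has $h^g \ne 0$, so $1, h, \dotsc, h^g$ is a basis of $H^*(\O_\M)$. Let $\phi_i\colon \O_\Delta[-2i] \to RF$ be the component of $\phi$ corresponding to $h^i$. Then
\[ (\phi_0, \dotsc, \phi_{g-1})\colon \O_\Delta \oplus \O_\Delta[-2] \oplus \dotsb \oplus \O_\Delta[-2g+2] \longrightarrow RF \]
is an isomorphism on cohomology sheaves, which gives condition (a).

Finally, consider the adjunction isomorphisms
\[ \Ext^*(\O_\Delta, RF) \cong \Ext^*(\Delta_* \O_{S \times \M},\, \F_x \otimes \F_y^\vee[2]) \cong \Ext^*(\F,\F). \]
The first takes $\phi_i$ to $h^i \cdot w$, and the second is linear over $H^*(\O_\M)$. As for any adjoint pair, their composite takes the monad product to the Yoneda product. Stable sheaves are simple, so $\Hom(\F,\F) = \CC$, and since $w \ne 0$ we may rescale it to correspond to $\id_\F$. Then $\phi_i$ corresponds to $h^i \cdot \id_\F$, so the product of $\phi_1$ and $\phi_i$ is $\phi_{i+1}$. This gives condition (b).
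\end{proof}

\begin{rmk}
The argument applies to any K3 surface with an ample, base-point-free linear system whose members are all integral. It does not address the conjecture of \cite{nick} in positive rank, because the formula for $q_* \L$ depends on $V_0$ and $V_1$ having equal rank. Nor does it recover the further results of \cite{adm} that are statements about Arinkin's equivalence, such as the factorization of the $\P$-twist.
\end{rmk}

\section{Higher direct images of the structure sheaf} \label{direct_images}

Matsushita's theorem covers every Lagrangian fibration between smooth projective varieties. For ours, the essential point is that the higher direct images are locally free, and we can get this from Proposition \ref{push_prop}, whose proof did not use Proposition \ref{matsushita_prop}. The comparison map at the end is the usual one, as in \cite{matsushita}.

\begin{proof}[Proof of Proposition \ref{matsushita_prop}]
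First we show that $R^i \pi_* \O_{\M_e}$ is locally free. Pushing $\O_{\ZZ_e}$ down to $S \times B$ through $p$ and through $q$, we find that
\[ \rho^* R^i \pi_* \O_{\M_e} \cong \rho^* R^i \pi_* \O_{\M_{e-1}}. \]
Since $\rho$ is faithfully flat, it is enough to treat $e = 1-2g$.

Let $\bar p$ and $\bar q$ be the maps from $\ZZ_e$ to $\M_e$ and $\M_{e-1}$. The functors $\Phi = \bar q_* \bar p^*\colon D^b(\M_e) \to D^b(\M_{e-1})$ take algebra objects to algebra objects. Since $\bar p_* \O = \pi^* \rho_* \O_\C$, the projection formula gives
\[ \pi_* \Phi(-) \cong \pi_*(-) \otimes \rho_* \O_\C. \]
Start with the structure sheaf of the section $C \mapsto \O_C$ of $\M_{1-g}$, and apply $\Phi$ a total of $g$ times to get an algebra $\A \in D^b(\M_{1-2g})$. Then $\pi_* \A \cong (\rho_* \O_\C)^{\otimes g}$. This has locally free cohomology sheaves, because $h^0(\O_C) = 1$ and $h^1(\O_C) = g$ for all $C \in B$. Over smooth curves, $\A$ is the pushforward of the structure sheaf of $\C \times_B \dotsb \times_B \C$ along
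\[ (x_1, \dotsc, x_g) \mapsto \O_C(-x_1 - \dotsb - x_g), \]
so it has rank $g!$. Hence the composition
\[ \O \xrightarrow{\text{unit}} \A \xrightarrow{\text{mult.}} \A^\vee \otimes \A \xrightarrow{\text{trace}} \O \]
is multiplication by $g!$. So $\O$ is a direct summand of $\A$, and $R^i \pi_* \O$ is a direct summand of a vector bundle.

Now let $e$ be arbitrary. A local 1-form on $B$ determines, by pullback and $\sigma$, a vector field on $\M_e$, which we can contract with a fixed ample class in $H^1(\Omega^1_{\M_e})$. This defines a map $\Omega^1_B \to R^1 \pi_* \O$, and thus a map of graded algebras
\[ \mu\colon \textstyle\bigoplus_i \Omega^i_B \to \bigoplus_i R^i \pi_* \O. \]
Over a smooth curve $C$ the fiber is an abelian variety $J$. It is Lagrangian because the Yoneda product on its tangent space $\Ext^1_C(E,E)$ factors through $\Ext^2_C(E,E) = 0$. So $\sigma$ identifies $\Omega^1_B|_C$ with $H^0(T_J)$, and the ample class identifies this with $H^1(\O_J)$. As $H^*(\O_J) = \Lambda^* H^1(\O_J)$, the map $\mu$ is an isomorphism over the smooth curves. So is the trace map $R^g \pi_* \O \cong R^g \pi_* \omega_{\M_e} \to \omega_B$. The composition
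\[ \Omega^g_B \xrightarrow{\ \mu\ } R^g \pi_* \O \to \omega_B \]
is therefore a non-zero scalar. At every point of $B$, then, the kernel of $\mu$ is an ideal of an exterior algebra that does not contain the top exterior power, so it is zero. Thus $\mu$ is a fiberwise injective map between vector bundles of the same rank, hence an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{nick}
N.~Addington.
New derived symmetries of some hyperk\"ahler varieties.
\emph{Algebr. Geom.} 3 (2016), 223--260. Numbering as in arXiv:1112.0487.

\bibitem{adm}
N.~Addington, W.~Donovan, and C.~Meachan.
Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences.
\emph{J. Lond. Math. Soc. (2)} 93 (2016), 846--865. arXiv:1507.02597.

\bibitem{flop_flop}
N.~Addington, W.~Donovan, and C.~Meachan.
Mukai flops and $\P$-twists.
\emph{J. Reine Angew. Math.} 748 (2019), 227--240. arXiv:1507.02595.

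\bibitem{aik}
A.~Altman, A.~Iarrobino, and S.~Kleiman.
Irreducibility of the compactified Jacobian.
In \emph{Real and complex singularities (Oslo, 1976)}, 1--12. Sijthoff and Noordhoff, 1977.

\bibitem{arinkin_lb}
D.~Arinkin.
Cohomology of line bundles on compactified Jacobians.
\emph{Math. Res. Lett.} 18 (2011), 1215--1226. arXiv:0705.0190.

\bibitem{arinkin}
D.~Arinkin.
Autoduality of compactified Jacobians for curves with plane singularities.
\emph{J. Algebraic Geom.} 22 (2013), 363--388. arXiv:1001.3868.

\bibitem{beilinson}
A.~Beilinson.
Coherent sheaves on $\P^n$ and problems of linear algebra.
\emph{Funct. Anal. Appl.} 12 (1978), 214--216.

\bibitem{es}
G.~Ellingsrud and S.~A.~Str{\o}mme.
An intersection number for the punctual Hilbert scheme of a surface.
\emph{Trans. Amer. Math. Soc.} 350 (1998), 2547--2552.

\bibitem{haiman}
M.~Haiman.
Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
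\emph{J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem{hs}
M.~Hartlieb and S.~Shah.
Twisted Arinkin transforms and derived categories of moduli spaces on Kuznetsov components.
arXiv:2603.11350.

\bibitem{huybrechts}
D.~Huybrechts.
\emph{Lectures on K3 surfaces}.
Cambridge University Press, 2016.

\bibitem{mm}
E.~Markman and S.~Mehrotra.
Integral transforms and deformations of K3 surfaces.
arXiv:1507.03108.

\bibitem{matsushita}
D.~Matsushita.
Higher direct images of dualizing sheaves of Lagrangian fibrations.
\emph{Amer. J. Math.} 127 (2005), 243--259.

\bibitem{mmsv}
A.~Mellit, A.~Minets, O.~Schiffmann, and E.~Vasserot.
Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras.
arXiv:2311.13415.

\bibitem{mukai}
S.~Mukai.
Symplectic structure of the moduli space of sheaves on an abelian or K3 surface.
\emph{Invent. Math.} 77 (1984), 101--116.

\bibitem{mumford}
D.~Mumford.
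\emph{Abelian varieties}.
Oxford University Press, 1970.

\bibitem{negut}
A.~Negu\c{t}.
Hecke correspondences for smooth moduli spaces of sheaves.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 135 (2022), 337--418. arXiv:1804.03645.

\end{thebibliography}

\end{document}
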